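\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{An analytic polaron-molecule crossover in the nearly filled Hubbard band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one down spin particle in an up spin Fermi sea, described by the
Hubbard model in two or more dimensions. It has been argued that the
``polaron'' turns smoothly into a ``molecule'' as the attraction grows, but
numerical work finds sharp transitions at low filling. We prove that the
crossover is smooth when the up spin band is sufficiently full. In the
thermodynamic limit the exact ground state energy, quasiparticle weight and
effective mass are analytic in a complex half-plane containing every
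attractive $U$, and the weight stays close to one however strong the
attraction. At any filling away from the van Hove values the same quantities
have convergent expansions in powers of $U$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Does the ground state of a Fermi sea depend smoothly on its coupling to an
impurity? For a static impurity Kohn and Majumdar~\cite{KM65} showed that the
energy is analytic even where a bound state appears. For a mobile particle in
one dimension (1D) the exact solution of McGuire~\cite{McG66} also gives a
smooth crossover. In both cases the overlap with the unperturbed Fermi sea
vanishes~\cite{An67,CZ93,Or26}. In higher dimensions recoil is expected to
restore a non-zero quasiparticle weight $Z$~\cite{Ro99}, as
Sorella~\cite{So94} found numerically for the Hubbard square lattice away from
half filling.

Edwards~\cite{Ed13} argued that in 2D and 3D, for both the Hubbard and gas
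models, the passage from polaron to molecule is smooth and $Z$ never vanishes.
His argument used nested variational states and an analogy with the static
problem. It does not exclude a crossing between states of different total
wave-vector~\cite{Cu20}, and for the gas diagrammatic Monte Carlo calculations
find a sharp transition~\cite{PS08,VRH14}.

On the lattice the answer appears to depend on the up spin filling $\rho$.
Pascual, Boronat and Van Houcke~\cite{PBH25} found numerically that the 2D
transition disappears as $\rho$ increases. They also compared bounds on the
polaron and molecule energies to argue that it cannot occur above
$\rho\simeq0.7$. Pascual and Van Houcke~\cite{PH26}, using states with two
particle-hole pairs, place the end of the molecular phase at
$\rho\simeq0.248$. They observe from the two-body $T$ matrix that the
effective coupling is small for every $U<0$ as $\rho\to1$. This is the
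physical reason for our result. None of these arguments establishes that the
exact energy is smooth or that the exact weight is non-zero. Rigorous work on
the mobile Fermi polaron has dealt with stability~\cite{MS17,GL18} and
asymptotics of the energy~\cite{Mi20}. Analyticity at weak coupling is known
for a particle coupled linearly to massless bosons~\cite{AH12}, where, unlike
in a Fermi sea, an excitation of low energy also has small momentum.

In this paper we prove that above a fixed filling $\rho_0<1$ the crossover is
analytic, with non-zero quasiparticle weight, for all attractive interactions.
No ansatz or truncation is used.

\section{The exact propagator for one reversed spin}\label{sec:exact}

The Hamiltonian, with unit hopping, is
\begin{equation}
H=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
+U\sum_x n_{x\uparrow}n_{x\downarrow}
\end{equation}
on a periodic cube of even side $L$ in $d\ge2$ dimensions. Let
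$\mathcal E_L$ be the ground state energy of $N_\uparrow$ up spins and one down
spin, over all total wave-vectors, minus that of the up spins alone. We let
$L\to\infty$ with $N_\uparrow/L^d\to\rho\in(0,1)$.

The substitution $c_{x\uparrow}=(-1)^{x_1+\dots+x_d}h_x^\dagger$ turns $H$,
measured from the energy of the Fermi sea, into $U-2d+\HH$, where
\begin{equation}
\HH=-\Delta_X+H_0+g\,h_X^\dagger h_X,\qquad g=-U .
\end{equation}
Here $X$ is the position of the down spin, and $-\Delta$ has symbol
$\omega(k)=2\sum_i(1-\cos k_i)$. The $h$ fermions have one-particle energy
$\xi=-\Delta-\mu$, with $\mu$ fixed by their density $1-\rho$. Their Fermi sea
is $\Omega$, $P$ is the projection on $\xi<0$, and $H_0\ge0$ is their
excitation energy. In infinite volume $\HH$ acts on
$\ell^2(\mathbb Z^d)\otimes\mathcal F$, where $\mathcal F$ is the Fock space of
excitations of $\Omega$. States with the same particle number as $\Omega$ are
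called neutral. The down spin propagator and its Fourier transform are
\begin{equation}
G(x,\tau)=\langle\delta_x\otimes\Omega,\ee^{-\tau\HH}\delta_0\otimes\Omega\rangle,
\qquad \hat G(k,\tau)=\langle\Omega,\ee^{-\tau\HH(k)}\Omega\rangle ,
\end{equation}
where $\HH(k)$ is the Hamiltonian on $\mathcal F$ at total wave-vector $k$.

We treat two cases together. Each has a domain $\mathcal D$ of complex
couplings, a length $R$ and a time $\beta=R^2$:

(A) $\rho_0<\rho<1$, $\mathcal D=\{{\rm Re}\,g>-\mu\}$ and
$R=\lfloor\mu^{-1/2}\rfloor$;

(B) $0<\mu<4d$ with $\mu/4$ not an integer, $\mathcal D=\{|g|<g_0\}$ and $R=1$.

\medskip
\noindent{\bf Theorem.} {\em There are $\rho_0(d)<1$ and $g_0(d,\mu)>0$ such
that in either case there exist bounded analytic functions $E$, $Z$, $D$ on
$\mathcal D$ with the following properties.

(i) For real $g\in\mathcal D$, $\lim_{L\to\infty}\mathcal E_L=U-2d+E(g)$.

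(ii) For real $g\in\mathcal D$, $E(g)=\inf{\rm spec}\,\HH$. It is a simple
eigenvalue of $\HH(0)$ on the neutral states, and the normalized eigenvector
$\psi$ has $|\langle\Omega,\psi\rangle|^2=Z(g)$. For $k\in\mathbb R^d$
\begin{equation}\label{limit}
\lim_{N\to\infty}\ee^{N\beta E}\,\hat G(k/\sqrt{N\beta},N\beta)=Z\ee^{-D|k|^2},
\end{equation}
so that $1/D$ is the ratio of the effective mass to the band mass.

(iii) $|Z-1|+|D-1|\le1/2$ on $\mathcal D$. In case (A),
$|Z-1|+|D-1|+|E|/\mu\to0$ as $\rho\to1$, uniformly on $\mathcal D$.}
\medskip

Case (A) contains the whole axis $U\le0$. We may assume $\mu\le1/4$ in case (A),
so that $1/4\le\beta\mu\le1$, and $g_0\le1$ in case (B). Positive constants $C$
and $c$ may change from line to line. They depend only on $d$ in case (A), and
only on $d$ and $\mu$ in case (B).

The proof starts from an exact equation for $G_N(x)=G(x,N\beta)$. By the
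Feynman-Kac formula the down spin performs a random walk with generator
$\Delta$, whose expectation we denote by $\EE$. We cut time into $N$ slices of
length $\beta$. A path $\gamma$ in one slice changes the one-fermion evolution
by the trace class operator
\begin{equation}
V_\gamma={\rm T}\exp\Big[-\int_0^\beta
\big(\xi+g|\gamma(s)\rangle\langle\gamma(s)|\big)ds\Big]-\ee^{-\beta\xi}.
\end{equation}
Write $V_j$ for this operator in slice $j$, and
$W_j=\ee^{j\beta\xi}V_j\ee^{-(j-1)\beta\xi}$. By Wick's theorem the amplitude
of the Fermi sea along the path is $\det(1+P[(1+W_N)\cdots(1+W_1)-1])$.

Let $W={\rm diag}(W_j)$ and $V={\rm diag}(V_j)$, and let $\Theta_{ij}$ be 1 for
$i>j$ and 0 otherwise. The square bracket equals
$\sum_{ij}[W(1-\Theta W)^{-1}]_{ij}$, and $\det(1-\Theta W)=1$. The amplitude is
therefore the determinant of $\delta_{ij}+(P-\Theta_{ij})W_j$. After a
similarity transformation,
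\begin{equation}\label{det}
G_N(x)=\EE\big[\det(1+\Gamma V);\,X(N\beta)=x\big],\qquad
\Gamma_{ij}=\ee^{(j+1-i)\beta\xi}(P-\Theta_{ij}).
\end{equation}

For a set $A$ of slices let $V_A$ be $V$ with the other blocks put to zero, and
let $\mathcal M(A)=\sum_{B\subset A}(-1)^{|A\setminus B|}\det(1+\Gamma V_B)$.
Then $\det(1+\Gamma V)=\sum_A\mathcal M(A)$. Define $\kappa$ recursively by
\begin{equation}\label{cum}
\mathcal M(A)=\sum_{\pi\in NC(A)}\prod_{B\in\pi}\kappa(B),
\end{equation}
where $NC(A)$ is the set of non-crossing partitions of $A$. The use of such
cumulants in self-consistent evolution equations is due to Neu and
Speicher~\cite{NS93}. M\"obius inversion expresses $\kappa(A)$ as a combination
of the products $\prod_{B\in\pi}\mathcal M(B)$. For $|A|=n$ there are at most
$4^n$ terms, each with a coefficient of modulus at most $4^n$~\cite{NS06}. In
particular $\kappa$ is entire in $g$ and invariant under translations and the
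point group.

We regard a slice outside $A$ as a one-element block of weight 1, and single
out the block $\{1=j_1<\dots<j_n=T\}$ that contains the first slice. Put
$s_r=j_{r+1}-j_r$. Since blocks do not cross, the $s_r-1$ slices between $j_r$
and $j_{r+1}$ are partitioned independently of the rest, and they sum to
$G_{s_r-1}$. The slices after $T$ sum to $G_{N-T}$. Thus, with $*$ denoting
convolution and $G^0=\ee^{\beta\Delta}\delta_0$,
\begin{equation}\label{dyson}
G_N=\sum_{T=1}^N\Pi_T*G_{N-T},\qquad G_0=\delta_0,
\end{equation}
where $\Pi_T=\delta_{T1}G^0+\Sigma_T[1,G]$ and
\begin{equation}\label{sigma}
\Sigma_T[z,G](x)=\sum_{n\ge1}z^n\sum_{1=j_1<\dots<j_n=T}
\EE\sum_{x_1,\dots,x_{n-1}}\kappa(\{j_1,\dots,j_n\})
\prod_{r=1}^{n-1}G_{s_r-1}(x_r)\;\delta_{x,\,y_n+\gamma_n(\beta)} .
\end{equation}
Here $\gamma_1,\dots,\gamma_n$ are independent walks started at the origin. The
path in slice $j_r$ is $y_r+\gamma_r$, with $y_1=0$ and
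$y_{r+1}=y_r+\gamma_r(\beta)+x_r$. The parameter $z$ shifts the energy: the
sequence $G^z_N=z^NG_N$ solves \eqref{dyson} with
\begin{equation}\label{shift}
\Pi_T=z\,\delta_{T1}G^0+\Sigma_T[z,G^z].
\end{equation}
It is the only solution, because $\Sigma_T$ involves only times $N<T$.

\section{Estimates for a single time slice}\label{sec:slice}

We first bound the lines $\Gamma_{ij}$. Apart from the identity operator in
$\Gamma_{j+1,j}=P-1$, each is, up to sign, either $\ee^{-n\beta|\xi|}P$ with
$n\ge0$ or $\ee^{-n\beta|\xi|}(1-P)$ with $n\ge1$, where $n=|j+1-i|$. We claim
that the kernels of these operators are bounded by
\begin{equation}\label{kernel}
CR^{-d}(1+n)^{-1}\varphi(x),\qquad\varphi(x)=(1+|x|/R)^{-b},
\end{equation}
for a constant $0<b\le1/2$.

Let $\nu_x(\lambda)=(2\pi)^{-d}\int\ee^{\ii k\cdot x}\delta(\lambda-\omega(k))dk$.
In case (A) the surfaces $\omega(\sqrt\lambda\,k)=\lambda$, $0<\lambda\le1$,
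together with their limit the unit sphere, form a compact smooth family with
positive curvature. Stationary phase gives
$|\nu_x(\lambda)|\le C\lambda^{d/2-1}(1+\sqrt\lambda|x|)^{-1/2}$. Insert a
smooth cutoff equal to 1 for $\omega\le1/2$ and to 0 for $\omega\ge1$. With
$u=\beta\lambda$ and $b=1/2$, the part inside the cutoff is at most
\[
CR^{-d}\varphi(x)\int u^{d/2-1}(1+u^{-1/4})\,\ee^{-n|u-\beta\mu|}du ,
\]
where only $u<\beta\mu$ occurs if $n=0$. The integral is at most $C/(1+n)$. The
remaining part has a smooth symbol, and one integration by parts bounds it by
$Cn\beta\ee^{-n\beta/4}/(1+|x|)$. This proves \eqref{kernel} in case (A).

In case (B) the Fermi surface is compact, regular and analytic. No open piece
of it lies in a hyperplane, since $\sum_i\cos k_i$ can be constant on a
hyperplane only for $d=2$, $\mu=4$. It is thus of finite type, so the Fourier
transform of a smooth density on it is $O(|x|^{-b})$ for some $b>0$
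(Ref.~\cite{St93}, chapter VIII, section 3.2). The finite type condition and the
bound hold uniformly for nearby level surfaces. The same argument, with a
cutoff around $\omega=\mu$, gives \eqref{kernel}.

A lattice cube of side $R$ will be called a cell and labelled by a corner $a$.
Let $1_a$ be its indicator function and $u_a(x)=\ee^{-|x-a|/R}$. We bound
operator norms by Hilbert-Schmidt norms and treat the identity term directly.
Then \eqref{kernel} gives
\begin{equation}\label{lines}
\|u_a\Gamma_{ij}1_{a'}\|\le\frac{C\varphi(a-a')}{1+|i-j|},\qquad
\|u_a\Gamma_{ij}\|^2\le\frac{C}{1+|i-j|}.
\end{equation}
The second bound uses \eqref{kernel} at $x=0$ with $2n$ in place of $n$.

Next we show that a slice is a weak perturbation even when $g$ is large. Tile
the lattice by cells and, for a path started at the origin, define
\begin{equation}\label{eps}
v(\gamma)=\sum_a\|1_aV_\gamma u_a^{-1}\|_{\rm tr},\qquad
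\varepsilon=\sup_{g\in\mathcal D}\sum_{p\ge1}
\frac{[C_0\ln(1+p)]^{p/2}}{p!}\,\EE\big[v^p\ee^{|\gamma(\beta)|/R}\big].
\end{equation}
We claim that, for any fixed $C_0$,
\begin{equation}\label{small}
\varepsilon\to0\quad\text{as $\rho\to1$ in case (A), and as $g_0\to0$ in case (B).}
\end{equation}

Let $B'$ and $B''$ be the one-fermion evolutions over the two halves of the
slice, and $B_0=\ee^{-\beta\xi/2}$. Then
$V_\gamma=(B''-B_0)B'+B_0(B'-B_0)$. Inserting the position $y$ of the fermion at
time $\beta/2$ writes each term as a sum over $y$ of rank one operators. The
fermion also performs a random walk, weighted by $\ee^{-gt}$ if it spends a time
$t$ on the same site as the down spin. For $g\in\mathcal D$ and $t\le\beta$,
\[
|\ee^{-gt}-1|\le C\eta\,1_{t>0},\qquad\eta=\min(1,|g|\beta).
\]
This inequality is the source of the uniformity in $U$.

Let $q_\pm(y)$ be the probabilities that the walk run forwards or backwards from
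$y$ at time $\beta/2$ meets the down spin within the slice. The heat kernel at
time $\beta/2$ is at most $CR^{-d}\ee^{-4|x-y|/R}$. A vector coming from a
difference $B'-B_0$ or $B''-B_0$ obeys this bound with an extra factor $\eta$,
and has $\ell^1$ norm at most $C\eta q_\pm(y)$. Hence the two vectors in each
rank one term, multiplied by $\ee^{2|x-y|/R}$, have $\ell^2$ norms at most
$CR^{-d/2}$ and $C\eta R^{-d/2}q_\pm(y)^{1/2}$. The term contributes at most
$C\eta R^{-d}q_\pm(y)^{1/2}\ee^{-|a-y|/R}$ to cell $a$, and so
\begin{equation}\label{vq}
v\le C\eta R^{-d}\sum_y\big[q_+(y)^{1/2}+q_-(y)^{1/2}\big].
\end{equation}

Mark the starting point of $\gamma$, and mark a new point whenever $\gamma$
reaches distance at least $R$ from the last one. Let $\NN$ be the number of
marks. Doob's inequality gives $q_\pm(y)\le C\ee^{-{\rm dist}(y,\gamma)/R}$, so
$v\le C\eta\NN$. Also $|\gamma(\beta)|\le2R\NN$. The time $t$ between marks
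satisfies ${\rm Prob}(t\le s\beta)\le2ds$, again by Doob's inequality, and hence
$\EE\,\ee^{-nt/\beta}\le2d/n$. By the strong Markov property
${\rm Prob}(\NN>n)\le(2d\ee/n)^n$, which implies
$\EE\,\ee^{\lambda\NN}\le\exp(C\ee^\lambda)$ for $\lambda\ge0$. Now use
$\NN^p/p!\le\lambda^{-p}\ee^{\lambda\NN}$ with $\lambda=\ln(1+p)$. The $p$th
term in \eqref{eps} is then at most $[C\eta/\sqrt{\ln(1+p)}]^p$. This is
summable, and settles case (B).

In case (A) it remains, by dominated convergence and the Cauchy-Schwarz
inequality, to show that $\EE v\to0$ uniformly in $g$. The mean
$\bar q(y)=\EE q_\pm(\gamma(\beta/2)+y)$ is the probability that a walk with
generator $2\Delta$ gets from $y$ to the origin within time $\beta/2$. Thus
$\bar q(y)\le C\ee^{-|y|/R}$, and $\sum_y\bar q(y)$ is the mean number of
distinct sites that this walk visits. That number is $O(\beta)$ for $d\ge3$ and
$o(\beta)$ for $d=2$~\cite{DE51}, so it is always $o(R^d)$. By \eqref{vq} and
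the inequalities of Jensen and H\"older,
\[
\EE v\le C\Big(R^{-d}\sum_y\bar q\Big)^{1/4}
\Big(R^{-d}\sum_y\bar q^{1/3}\Big)^{3/4}\to0 .
\]
This proves \eqref{small}.

\section{Convergence of the self-energy series}\label{sec:series}

The lines \eqref{lines} decay only as the inverse of the time, which is the
origin of the orthogonality catastrophe, and the number of diagrams grows
factorially. In this section we show that the Pauli principle and recoil
together overcome both difficulties. Put $\theta=b/(8d)$,
$w_N(x)=\exp[|x|/(R\sqrt{N+1})]$ and
\[
\|f\|_{(N)}=\|w_Nf\|_1+\sqrt{N+1}\,\sup_a\|1_aw_Nf\|_1,\qquad
\|F\|=\sup_{T\ge1}T^{2+\theta}\|w_TF_T\|_1 ,
\]
where the first supremum is over all cubes of side $R$. We shall prove that,
for a suitable $C_0$ in \eqref{eps}, $K\ge1$ and $|z|\le2$,
\begin{equation}\label{main}
\sup_N\|G_N\|_{(N)}\le K\quad\Longrightarrow\quad
\|\Sigma[z,G]\|\le\sum_{n\ge1}(CK\varepsilon)^n .
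\end{equation}
Here $G$ is any sequence, and the sums and expectations in \eqref{sigma}
converge absolutely.

{\em Reduction to a finite matrix.} Fix the slices $j_1<\dots<j_n$, which we
call vertices $1,\dots,n$, and the paths $\gamma_r$. The singular value
decompositions of the operators $1_aV_\gamma u_a^{-1}$ give
\[
V_\gamma=\sum_\alpha\lambda_\alpha|f_\alpha\rangle\langle\tilde f_\alpha|u_{a_\alpha},
\qquad\sum_\alpha\lambda_\alpha=v(\gamma).
\]
The $\tilde f_\alpha$ are unit vectors. The $f_\alpha$ are orthonormal, and
$f_\alpha$ is supported in the cell $a_\alpha$. At vertex $r$ all these objects
are translated by $y_r$.

By the Fredholm expansion, $\mathcal M$ is a sum over choices of a non-empty
finite set of indices $\alpha$, called legs, at each vertex. The summand is
$\det M\prod\lambda_\alpha$, where
$M_{\alpha\alpha'}=\langle\tilde f_\alpha,u_{a_\alpha}\Gamma_{j_rj_{r'}}f_{\alpha'}\rangle$
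for legs at vertices $r$ and $r'$. Correspondingly $\kappa$ is the sum of
$\kappa(M)\prod\lambda_\alpha$, where $\kappa(M)$ is formed from principal minors
of $M$ by inverting \eqref{cum}. Let vertex $r$ have $p_r$ legs, and put
$Q=\sum_r p_r\ge n$.

Two facts hold for any matrix $M$. The first follows from the inversion formula
and Hadamard's inequality:
\begin{equation}\label{had}
|\kappa(M)|\le16^n\prod_\alpha\Big(\sum_{\alpha'}|M_{\alpha\alpha'}|^2\Big)^{1/2}.
\end{equation}
The second is that $\kappa(M)$ is the part of $\det M$ that comes from
irreducible permutations, those which do not preserve the set of legs of any
proper interval of vertices. To see this, sort the permutations by the finest
non-crossing partition of the vertices that they preserve. This reproduces
\eqref{cum}, and the partition has one block exactly when the permutation is
irreducible.

Suppose now that $n\ge2$. Put $P_r=w_{s_r-1}|G_{s_r-1}|/K$, and let
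$\langle\cdot\rangle$ denote summation over $x_1,\dots,x_{n-1}$ with weight
$\prod_r P_r(x_r)$. Each $P_r$ has total mass at most 1, and mass at most
$s_r^{-1/2}$ in any cell. Our aim is the bound
\begin{equation}\label{kappabound}
\langle|\kappa(M)|\rangle\le\prod_{r=1}^n[C_0\ln(1+p_r)]^{p_r/2}\,
\Big(\max_rs_r\prod_{r=1}^{n-1}s_r\Big)^{-1-\theta/2}.
\end{equation}

{\em Sorting the permutations.} Give the gap between vertices $r$ and $r+1$ the
class $\ell_r\ge1$ defined by $2^{\ell_r-1}\le s_r<2^{\ell_r}$, and let
$\ell_*=\max\ell_r$. Let $\ell(r,r')$ be the largest class of a gap between $r$
and $r'$, with $\ell(r,r)=0$. For $1\le l\le\ell_*$ the gaps of class at least $l$
cut the vertices into $n_l\ge2$ intervals, which we call $l$-clusters. Set
\[
\Lambda=\sum_{l=1}^{\ell_*}n_l=\ell_*+\sum_r\ell_r .
\]

If a permutation sends a leg at $r$ to a leg at $r'$, we say that the first leg
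has reach $\ell(r,r')$. Order the legs at each vertex. Record the largest reach
$m_r$ at vertex $r$, and the first leg $\alpha_r$ that attains it. A given record
$(\alpha_r,m_r)_{r\le n}$ imposes a separate condition on each row of $M$: the
reach is less than $m_r$ before $\alpha_r$, equal to $m_r$ at $\alpha_r$, and at
most $m_r$ after it. Let $M'$ be $M$ with all entries that violate these
conditions put to zero. By the second fact above, $\kappa(M)$ is the sum of
$\kappa(M')$ over all records.

An irreducible permutation sends some leg out of every cluster. So
$\kappa(M')=0$ unless every $l$-cluster contains a vertex with $m_r\ge l$, and we
keep only such records. In each cluster call the first vertex with the largest
$m_r$ its leader. A leader at level $l$ is also a leader at every lower level,
and every vertex leads its own 1-cluster. Let $k_r\le\ell_*$ be the highest level
at which $r$ is a leader. Exactly $n_l$ vertices have $k_r\ge l$, so
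\begin{equation}\label{ranks}
1\le k_r\le m_r,\qquad\sum_rk_r=\Lambda .
\end{equation}
We now apply \eqref{had} to $M'$.

{\em The rows other than $\alpha_r$.} Consider a row at vertex $r$. By Bessel's
inequality and the second bound in \eqref{lines}, vertex $r'$ contributes at most
$C/(1+|r-r'|)$ to its squared norm. By the first bound it contributes at most
$Cp_{r'}|r-r'|^{-2}$. We use the former estimate for $|r-r'|\le p_r^2$ and the
latter otherwise. The squared norm is then at most
\[
C\ln(1+p_r)\,(1+Y_r/p_r),\qquad Y_r=\sum_{r'\ne r}p_{r'}|r-r'|^{-3/2}.
\]
Since $(1+Y_r/p_r)^{p_r}\le\ee^{Y_r}$ and $\sum_rY_r\le6Q$, the product of the
norms of these rows is at most
\begin{equation}\label{ordinary}
C^Q\prod_r[\ln(1+p_r)]^{p_r/2},
\end{equation}
whatever the values of the $x_r$.

{\em The gain from recoil.} The product of the squared norms of the $n$ rows
$\alpha_r$ is at most
\begin{equation}\label{special}
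C^n\sum_{\alpha'_1,\dots,\alpha'_n}\prod_{r=1}^n
\frac{\varphi(y_r+a_{\alpha_r}-y_{r'}-a_{\alpha'_r})^2}{|j_r-j_{r'}|^2}.
\end{equation}
Here $\alpha'_r$ runs over legs at vertices $r'$ with $\ell(r,r')=m_r$. Fix a
term, and draw a line from each $r$ to its $r'$. The argument of $\varphi$ on a
line is, up to a sign and a constant, the sum of the $x_i$ over the gaps that the
line covers. For any $y$,
\begin{equation}\label{recoil}
\sum_xP_i(x)\varphi(x+y)^2\le Cs_i^{-4\theta}.
\end{equation}
Indeed the ball $|x+y|\le Rs_i^{1/(4d)}$ has mass at most $Cs_i^{-1/4}$, and
outside it $\varphi^2\le s_i^{-b/(2d)}$.

The line from the leader of a cluster leaves that cluster. There are $\Lambda$
clusters, counting each level separately. By reflection we may suppose that for
at least half of them this line goes to the left. Order all lines by their right
endpoints. To each line assign a largest gap among those that it covers and no
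earlier line covers, if there are any.

Consider an $l$-cluster whose leader's line goes to the left. The gap just to its
left has class at least $l$. The first line to cover that gap ends inside the
cluster, because it comes no later than the leader's line. It is assigned a gap
of class at least $l$. Different $l$-clusters give different lines in this way.
Summing over $l$, we see that the classes of the assigned gaps add up to at least
$\Lambda/2$.

Now use $\varphi\le1$ on the lines without an assigned gap, and sum over the
assigned $x_i$, beginning with the last line. At each step only one remaining
factor $\varphi^2$ depends on $x_i$, so \eqref{recoil} applies. It follows that
\begin{equation}\label{gain}
\Big\langle\prod_r\varphi^2\Big\rangle\le C^n2^{-2\theta\Lambda}.
\end{equation}

{\em The time factors.} Suppose $k_r=k$ and $\ell(r,r')=m_r$, and let
$\nu_k(r,r')\ge1$ be the number of gaps of class at least $k$ between $r$ and
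$r'$. Then $|j_r-j_{r'}|$ is at least $2^{m_r-1}$, and also at least
$2^{k-1}\nu_k(r,r')$. Hence
\[
\sum_{\alpha_r'}|j_r-j_{r'}|^{-2}\le4\cdot2^{-2k_r}2^{-(m_r-k_r)/2}S_r,\qquad
S_r=\sum_{r':\,\nu_k(r,r')\ge1}p_{r'}\,\nu_k(r,r')^{-3/2}.
\]
The vertices with $k_r=k$ lie in different $k$-clusters. For fixed $r'$,
$\nu_k(r,r')$ therefore takes each positive value at most twice as $r$ runs over
them, and $\sum_{r:k_r=k}S_r\le6Q$. Thus $\sum_rS_r/k_r^2\le10Q$, and
$\prod_rS_r\le\ee^{10Q}\prod_rk_r^2$.

We combine this with \eqref{ranks}--\eqref{gain}, using the Cauchy-Schwarz
inequality for $\langle\cdot\rangle$. The result is
\[
\langle|\kappa(M')|\rangle\le C^Q\,2^{-(1+\theta/2)\Lambda}
\prod_r[\ln(1+p_r)]^{p_r/2}\;k_r2^{-\theta k_r/2}\,2^{-(m_r-k_r)/4}.
\]
There are $\prod p_r\le2^Q$ choices of the $\alpha_r$. The sum over the $m_r$ is
bounded by the sum over all $k_r\ge1$ and $m_r-k_r\ge0$, which gives a factor
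$C^n$. Since $2^\Lambda\ge\max_rs_r\prod_rs_r$, this proves \eqref{kappabound}.

To deduce \eqref{main}, note that in \eqref{sigma}
\[
w_T(x)\le\prod_rw_{s_r-1}(x_r)\prod_r\ee^{|\gamma_r(\beta)|/R}.
\]
The sum of $\prod\lambda_\alpha$ over sets of $p$ legs at one vertex is at most
$v^p/p!$. Summing over legs and averaging over paths thus gives a factor
$\varepsilon^n$. In the sum over gaps the largest one is at least $T/n$, is fixed
by the others, and occurs with the power $-2-\theta$. The others can be summed
freely, so this sum is at most $C^nT^{-2-\theta}$. For $n=1$ we have $T=1$, and
each row of $M$ has norm at most $C$, so that term is at most $C\varepsilon$.
This proves \eqref{main}.

\section{The self-consistent solution}\label{sec:solution}

We now need the converse step, from a small self-energy to a diffusive
propagator. We compare with a Gaussian and invert the error in a convolution
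algebra. This idea comes from work on the lace expansion~\cite{BR01,BHK18}.

Let $\Pi_T=\delta_{T1}G^0+F_T$, where $F$ is invariant under the point group and
$\sum_{T,x}F_T(x)=0$. Let $G[F]$ be the solution of \eqref{dyson}, and put
\begin{equation}\label{ZD}
Z^{-1}=\sum_{T,x}T\,\Pi_T(x),\qquad
D=\frac{Z}{2d\beta}\sum_{T,x}|x|^2\,\Pi_T(x).
\end{equation}
Both are $1+O(\|F\|)$. We claim that there are constants $c_0\le1/2$ and $K$ such
that $\|F\|\le c_0$ implies
\begin{equation}\label{diff}
\sup_N\|G_N[F]\|_{(N)}\le K,\qquad
\hat G_N[F](k/\sqrt{N\beta})\to Z\ee^{-D|k|^2}.
\end{equation}

Take $\|F\|$ small enough that $|Z-1|+|D-1|\le1/2$, and let
$\Phi_N=\ee^{N\beta D\Delta}\delta_0$. For $N\ge1$ we invert Fourier transforms
on the shifted contour $k=k'+\ii k''$, where $k'\in[-\pi,\pi]^d$ and $k''$ has
length $2/(R\sqrt{N+1})$ and the direction of $x$. On this contour
${\rm Re}[D\omega(k)]\ge c|k'|^2-C|k''|^2$. With $\lambda=R^2|k|^2$ we get
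$|\hat\Phi_N(k)|\le C\ee^{-cN\lambda}$. Any periodic entire symbol with this bound
has a kernel bounded by $C(R\sqrt N)^{-d}w_N(x)^{-2}$, whose norm
$\|\cdot\|_{(N)}$ is at most $C$. In particular $\|\Phi_N\|_{(N)}\le C$.

Define the error by
\[
J_0=(1-Z)\delta_0,\qquad
J_N=Z\Big(\sum_{T=1}^N\Pi_T*\Phi_{N-T}-\Phi_N\Big)\quad(N\ge1),
\]
and let $|||J|||=\sup_N(N+1)^{1+\theta}\|J_N\|_{(N)}$. We show that
$|||J|||\le C$. It suffices to consider $N\ge31$. Put
$T_0=\lfloor(N+1)/16\rfloor-1$. The terms with $T>T_0$ contribute to
$\|J_N\|_{(N)}$ at most
\[
CN^{-2-\theta}\sum_{T\le N}\Big(1+\sqrt{\frac{N+1}{N-T+1}}\Big)\le CN^{-1-\theta}.
\]
The sum of $\Pi_T*\Phi_{N-T}$ over $T\le T_0$ has the Fourier transform
\[
\hat\Phi_N(k)\sum_{T\le T_0}\sum_y\Pi_T(y)\,\ee^{A+B},\qquad
A=T\beta D\omega(k),\quad B=-\ii k\cdot y .
\]
For these $T$ we have $|\ee^B|\le w_T(y)^{1/2}$ and
$|\hat\Phi_N\ee^A|\le C\ee^{-cN\lambda}$. Replacing $\ee^{A+B}$ by
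$1+A+B+B^2/2$ therefore causes an error of at most
\[
C\ee^{-cN\lambda}\sum_{T\le T_0}T^{-2-\theta}\big[(T\lambda)^{3/2}+(T\lambda)^2\big].
\]
Extending the sum of this polynomial to all $T$ causes an error of at most
$C\ee^{-cN\lambda}\sum_{T>T_0}T^{-2-\theta}(1+T\lambda)$. By symmetry and
\eqref{ZD}, the extended sum is
\[
1+\beta DZ^{-1}[\omega(k)-k\cdot k]=1+O(\lambda^2).
\]
The term 1 cancels $\hat\Phi_N$ in $\hat J_N$. Since $\theta<1/2$, all three
errors are at most $CN^{-1-\theta}\ee^{-cN\lambda/2}$. Hence $|||J|||\le C$.
Moreover $J$ is analytic in $F$ and vanishes at $F=0$, so Schwarz's lemma
improves this to $|||J|||\le C\|F\|$.

We have $\|f*f'\|_{(N+N')}\le\sqrt2\,\|f\|_{(N)}\|f'\|_{(N')}$, as is seen by
taking the supremum over cells on the factor with the larger index. It follows
that $|||J*J'|||\le C\,|||J|||\,|||J'|||$ for space-time convolution. If $\delta$
is the unit of this convolution, the definition of $J$ reads
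$Z(\delta-\Pi)*\Phi=\delta-J$. For small $c_0$ we may therefore write
\[
G[F]=Z\,\Phi*(\delta+J+J*J+\cdots).
\]
This gives the first part of \eqref{diff}. Also
$\sum_{N,x}J_N(x)=1-Z\sum_{T,x}T\,\Pi_T(x)=0$, so the second part follows by
dominated convergence.

To make the solution self-consistent, consider pairs $(\zeta,F)$ with norm
$|\zeta|+\|F\|$, and the map
\begin{equation}\label{map}
\zeta'=-\sum_{T,x}\Sigma_T\big[1+\zeta,G[F]\big](x),\qquad
F'_T=\Sigma_T\big[1+\zeta,G[F]\big]+\zeta'\delta_{T1}G^0 .
\end{equation}
The new $F'$ is again symmetric with zero sum. By \eqref{main} and \eqref{diff},
the ball of radius $c_0$ is sent into the ball of radius $C\varepsilon$ when
$\varepsilon$ is small. Each component of the image is analytic in $g$, and along
complex lines in $(\zeta,F)$, by the theorems of Fubini and Morera. Cauchy's
formula then gives a Lipschitz constant $C\varepsilon$ on the ball of radius
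$c_0/2$.

By \eqref{small} we can choose $\rho_0$ or $g_0$ so that \eqref{map} is a
contraction of this ball for all $g\in\mathcal D$. Its iterates from the origin
converge uniformly on $\mathcal D$. The fixed point is thus analytic in $g$, real
for real $g$, and of norm at most $C\varepsilon$.

At the fixed point $\Pi$ has the form \eqref{shift} with $z=1+\zeta$. By
uniqueness, $G_N[F]$ is $z^N$ times the exact propagator. Put
$E=\beta^{-1}\ln z$, and take $Z$ and $D$ from \eqref{ZD}. These functions are
analytic on $\mathcal D$ and satisfy
\[
\beta|E|+|Z-1|+|D-1|\le C\varepsilon .
\]
This proves (iii), and \eqref{diff} becomes \eqref{limit}.

\section{Relation between the pole and the ground state}\label{sec:relation}

Let $g$ be real. By \eqref{limit} at $k=0$, the spectral measure of $\HH(0)$ in
$\Omega$ begins at $E$ with an atom of mass $Z$. A molecular state without
overlap with $\Omega$ could still lie lower. We now exclude this.

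For a matrix $V$ with finitely many non-zero entries put
\[
\Psi_V={:}\exp\Big[\sum_{xy}(V\ee^{\beta\xi})_{xy}h_x^\dagger h_y\Big]{:}\,\Omega ,
\]
where the colons place creation operators on the left. Differentiation with
respect to $V$ shows that these vectors span a dense set of neutral states.
Consider the propagator from $\Psi_V$ to $\Psi_{V'}$, each centred on the down
spin. It is given by \eqref{det} with two extra slices, 0 and $N+1$. In them the
down spin does not move, and $V_\gamma$ is replaced by $V$ and $V'^\dagger$
respectively. The estimates of section~\ref{sec:series} apply to these two
vertices, with finite constants in place of $\varepsilon$.

Multiply by $z^{N+2}$ and expand in non-crossing partitions. Those in which the
two extra slices share a block contribute $O(N^{-2-\theta})$ in $\ell^1$ norm. The
others sum to
\[
\sum_{T+T'\le N+2}\Pi^{\rm out}_{T'}*G^z_{N+2-T-T'}*\Pi^{\rm in}_T .
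\]
Here $\Pi^{\rm in}_T$ depends only on $V$ and $\Pi^{\rm out}_T$ only on $V'$, and
both have $\ell^1$ norm $O(T^{-2-\theta})$.

This has two consequences. First, the expectation of $\ee^{-N\beta(\HH-E)}$ in
each vector $\delta_x\otimes\Psi_V$ stays bounded as $N\to\infty$, so $\HH\ge E$
on neutral states. Second, summing over the final position shows that
$\langle\Psi_{V'},\ee^{-N\beta(\HH(0)-E)}\Psi_V\rangle$ tends to a function of $V$
times a function of $V'$. The projection on the neutral eigenvectors of $\HH(0)$
with energy $E$ therefore has rank one.

States of other particle number cannot lie lower. Take one with finitely many
excitations, and make it neutral by adding or removing fermions in wave packets
with $|\xi|<\eta$. As the packets are translated to infinity, the norm tends to
its original value and the energy changes by at most $\eta+o(1)$ for each packet.
Since $\eta>0$ is arbitrary, $\HH\ge E$ on the whole space.

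Finally let $\HH_L$ be the corresponding operator on the periodic cube, acting on
all particle numbers. Its Fermi sea is any plane-wave ground state of
$L^d-N_\uparrow$ fermions, with Fermi level $\mu_L\to\mu$. We show that
$\inf{\rm spec}\,\HH_L\to\inf{\rm spec}\,\HH$ by making three changes. Each has a
small effect on the infimum, uniformly for large $L$ and for $L=\infty$.

(a) Confine $X$ to a box of side $L_0$. By translation invariance, localization
with a smooth partition of unity shows that the error is $O(L_0^{-2})$.

(b) Remove the modes with $|\xi|<\eta$ from $h_X$. The change in norm is at most
$2|g|$ times the square root of the fraction of such modes.

(c) Round each remaining $|\xi|$ up to the next value $\eta(1+\eta)^i$. This
raises $H_0$ by at most $\eta H_0$. Near the infimum
$\langle H_0\rangle\le4d+2|g|+1$, so the error is $O(\eta)$ at fixed $g$.

Only finitely many modes are now coupled to the down spin. They are spanned by
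the projections of the sites of the box onto the finitely many energy shells on
either side of the Fermi level. All other modes may be left unexcited. The lowest
eigenvalue depends continuously on the scalar products of these projections,
which are Riemann sums and converge as $L\to\infty$. Letting $\eta\to0$ and
$L_0\to\infty$ proves the assertion.

Since $\mathcal E_L-U+2d$ is the lowest neutral eigenvalue of $\HH_L$,
\[
\inf{\rm spec}\,\HH_L\le\mathcal E_L-U+2d\le-\tau^{-1}\ln\hat G_L(0,\tau).
\]
At fixed $\tau$ the finite-volume propagator $\hat G_L(0,\tau)$ tends to
$\hat G(0,\tau)$, because its Dyson series converges term by term and is dominated
by $\sum_n(|g|\tau)^n/n!$. Let $L\to\infty$ and then $\tau\to\infty$. The left side
tends to $\inf{\rm spec}\,\HH\ge E$ and the right side tends to $E$. This proves
(i) and (ii), and completes the proof of the theorem.

\section{Conclusion}\label{sec:conclusion}

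For up spin fillings $\rho_0<\rho<1$ the Hubbard model with one reversed spin has
no polaron-molecule transition of any order in two or more dimensions. Because
$\mathcal E_L$ is concave in $U$, the probability that the down spin shares its
site with an up spin converges to $1-E'(g)$. This analytic function equals $\rho$
at $U=0$. It tends to 1 as $U\to-\infty$, since $E$ is concave and bounded. The
particle thus becomes fully paired, with energy $U+O(1)$, while its quasiparticle
weight stays close to one.

The variable $g/(g+2\mu)$ maps the half-plane of analyticity onto the unit disc.
The weak coupling series for $E$, $Z$ and $D$, re-expanded in this variable,
therefore converge to the exact values for every $U<0$. By the particle-hole
transformation the theorem also applies to one down spin in a dilute up spin sea
with repulsion of any strength.

We have not evaluated $\rho_0$, and the method is not expected to reach the
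numerical threshold $\rho\simeq0.248$ of the square lattice~\cite{PH26}. At lower
fillings we obtain analyticity only for weak coupling, and we make no claim about
the gas model. The numerical evidence for sharp transitions in those cases
indicates that the claim of Ref.~\cite{Ed13} needs some restriction on the filling.

\end{document}
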